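# What the dual action remembers: a solution of the Pedersen rigidity problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaliszewski, Omland and Quigg asked whether an action of a locally compact group $G$ on a C\*-algebra is determined, up to outer conjugacy, by its dual. We show that this holds for all actions of $G$ if and only if $G$ is discrete. For separable algebras without characters, we characterize the actions whose dual has a unique generalized fixed-point algebra. For arbitrary actions of second countable groups on separable, simple, exact, $\mathcal Z$-stable algebras, we determine exactly when two duals are conjugate. Finally, we show that a circle action on a unital separable simple C\*-algebra is determined by its dual only when it is inner.

## 1. Introduction

Let $(A,\alpha)$ be an action of a locally compact group $G$. Its *dual* is the full crossed product $A\rtimes G$ with the dual coaction $\hat\alpha$. For abelian $G$ this is the dual action of $\widehat G$.

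Takai duality recovers $\alpha$ from its dual up to Morita equivalence. Pedersen's theorem, in the form given in [KOQ0, KOQ1], says that $(A,\alpha)$ and $(B,\beta)$ are outer conjugate (that is, cocycle conjugate) if and only if there is a conjugacy $\Theta$ of their duals with $\Theta(A)=B$.

Following [KOQ1, KOQ2], call $\alpha$

- *Pedersen rigid* if every action whose dual is conjugate to that of $\alpha$ is outer conjugate to $\alpha$;
- *strongly Pedersen rigid* if every conjugacy $\Theta$ from the dual of $\alpha$ to the dual of any $(B,\beta)$ satisfies $\Theta(A)=B$. Equivalently, the dual has only one generalized fixed-point algebra.

The *Pedersen rigidity problem* asks whether every action is Pedersen rigid. Behind it lies the question, also raised in [KOQ1], of how much information the dual carries.

### Previous results

Strong rigidity was proved in [KOQ1, KOQ2] for discrete groups, for unitary and locally unitary actions of abelian groups, and for unitary actions on finite-dimensional algebras. A further sufficient condition is [KOQ2, Theorem 9.1]. Those papers also prove rigidity within three classes: actions on commutative algebras, actions on stable $\sigma$-unital algebras, and ergodic actions of compact groups with full spectrum. The dual problem, for coactions, was answered positively for compact groups in [KOQT].

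These papers leave both the problem and its strong form open, with no counterexample known. In the wider setting of square-integrable actions, non-uniqueness of generalized fixed-point algebras was shown by Meyer using vector bundles [Me]; see also [BM].

### New results

**Theorem A.** *Let $G$ be a locally compact group.*

(a) *Every action of $G$ is Pedersen rigid if and only if $G$ is discrete.*

(b) *Maximal coactions of $G$ with conjugate dual actions are always outer conjugate if and only if $G$ is compact.*

The counterexamples for Theorem A are elementary. The remaining theorems describe the extent of the failure.

For a compact neighbourhood $U$ of the identity, put
$$E_U(z)=\frac1{|U|}\int_U\alpha_s^{-1}(z)\,ds\qquad(z\in A).$$
Fix one such $U$ and write $E=E_U$. Call $\alpha$ **tame** if, for every $a\in A_+$,
$$0\le z_n\le a,\quad \|E(z_n)\|\to0\quad\Longrightarrow\quad\|z_n\|\to0 .$$
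This does not depend on $U$, by (3.1) below. For unital $A$ it is an inequality of Pimsner–Popa type: $\|z\|\le c\|E(z)\|$ for all $z\geq0$.

Let $G_{\rm inn}$ be the subgroup of those $s\in G$ for which $\alpha_s$ is implemented by a unitary of $M(A)$.

**Theorem B.** *Let $G$ be second countable and $A$ separable. The following are equivalent.*

1. *$\alpha$ is tame.*
2. *The $\hat\alpha$-fixed elements of $M(A\rtimes G)$ are exactly the elements of $M(A)$.*
3. *Every action Morita equivalent to $\alpha$ is strongly Pedersen rigid.*
4. *$\alpha\otimes\mathrm{id}_{M_2}$ is strongly Pedersen rigid.*

*If $A$ has no one-dimensional representations, they are equivalent to:*

5. *$\alpha$ is strongly Pedersen rigid.*

*If $A$ is simple, (1)–(5) are equivalent to:*

6. *$G_{\rm inn}$ is open in $G$.*

*If $A$ is simple and unital, they are also equivalent to norm continuity of $s\mapsto\alpha_s$.*

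The implication (1)⇒(3) needs no countability assumption. It shows that all unitary actions, and all actions on finite-dimensional algebras, are strongly Pedersen rigid. Both cases were left open in [KOQ2]. Theorem B also answers [KOQ1, Question 4.13] negatively (Example 4.3).

By a *trace* we mean a nonzero, densely finite, lower semicontinuous trace. A Morita equivalence identifies the traces of $A$ with those of $B$. We say that it *preserves trace norms* if corresponding traces have the same norm in $(0,\infty]$.

Call a separable simple C\*-algebra **regular** if it is purely infinite, or if it has stable rank one and strict comparison with respect to traces. Every separable, simple, exact, $\mathcal Z$-stable algebra is regular; see [R1], [ERS] and [FLL, Corollary 6.8].

**Theorem C.** *Let $G$ be second countable, and let $(A,\alpha)$ and $(B,\beta)$ be actions on separable algebras, with $A$ simple.*

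(a) *If $G_{\rm inn}(\alpha)$ is open, the duals are conjugate if and only if $\alpha$ and $\beta$ are outer conjugate.*

(b) *If $G_{\rm inn}(\alpha)$ is not open and $A$ is regular, the duals are conjugate if and only if there is a Morita equivalence between $\alpha$ and $\beta$ that preserves trace norms.*

In case (b), when $A$ is purely infinite, the dual therefore remembers nothing beyond Takai duality. Section 6 deduces new classes of rigid actions, and also two circle actions on $\mathcal O_5$ that have conjugate duals but are not outer conjugate.

The last theorem needs no regularity.

**Theorem D.** *Let $G$ be second countable, and let $A$ be unital, separable and simple.*

(a) *Suppose that $\alpha$ is not norm continuous and has an invariant pure state $\varphi$. Then the dual of $\alpha$ is conjugate to the dual of its restriction to the nonunital algebra*
$$A_\varphi=\{a\in A:\varphi(a^*a)=\varphi(aa^*)=0\}.$$

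(b) *An action of $\mathbb T$ on $A$ is Pedersen rigid if and only if it is inner, that is, implemented by a continuous unitary representation in $A$. The same holds for an action of $\mathbb R$ if it is approximately inner or if $A$ has real rank zero.*

The idea behind Theorems C and D is that, when $G_{\rm inn}$ is not open, certain pure states are invisible to the crossed product. Deleting one changes the algebra but not the dual. We do not claim a classification of duals for non-simple or non-regular algebras, nor Theorem D(b) for all flows.

## 2. Proof of Theorem A

The "if" directions are [KOQ2, Theorem 3.1] and [KOQT, Theorem 4.1]. For the converses we untwist a bundle along a path of projections, in the spirit of Dixmier and Douady [DD].

For $k=0,1$, put $w_k(z)=\operatorname{diag}(z^k,1)$ and
$$D_k=\{f\in C(\overline{\mathbb D},M_2): f(z)=w_k(z)f(1)w_k(z)^*\text{ for }|z|=1\}.$$
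The constant functions form a unital copy of $M_2$ in $D_0$. There is no such copy in $D_1$. Indeed, one would give a continuous map $\theta:\overline{\mathbb D}\to\operatorname{Aut}M_2=PU(2)$ with $\theta_z=\operatorname{Ad}w_1(z)\circ\theta_1$ on the circle. This loop is not null-homotopic, because the lift $\operatorname{diag}(e^{it/2},e^{-it/2})$ of $\operatorname{Ad}w_1(e^{it})$ to $SU(2)$ is not closed.

It follows that
$$D_0\otimes Q\not\cong D_1\otimes Q\quad\text{for every C*-algebra }Q\text{ that has a character.}\tag{2.1}$$
For $M(D_0\otimes Q)$ contains $M_2$ unitally, while $M(D_1\otimes Q)$ maps unitally to $D_1$.

**Lemma 2.1.** *Let $\mathcal M\subset B(H)$ be a von Neumann algebra with no finite-dimensional direct summand. There is a strictly continuous map $u:\overline{\mathbb D}\to U(\mathcal M)\subset M(\mathcal K(H))$ such that pointwise conjugation by $\operatorname{diag}(u(z),1)$ is an isomorphism $D_0\otimes\mathcal K(H)\to D_1\otimes\mathcal K(H)$.*

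*Proof.* The algebra $\mathcal M$ is a direct sum of a diffuse algebra and infinite type I factors. So it contains a unital diffuse abelian von Neumann subalgebra, which is a direct sum of $L^\infty$-algebras of nonatomic probability spaces. In each of these spaces choose increasing sets of measure $r$, for $r\in[0,1]$. This gives a strongly continuous path of projections $P_r\in\mathcal M$ with $P_0=0$ and $P_1=1$.

Put $u(re^{it})=e^{it}P_r+1-P_r$. This map is $*$-strongly continuous, and $u(z)=z1$ for $|z|=1$. Conjugation therefore carries the boundary condition for $D_0$ to the one for $D_1$. ∎

*(a)* Let $G$ be nondiscrete, acting on $D_k\otimes C_0(G)$ by translation in the second factor. The dual is $(D_k\otimes\mathcal K(L^2G),\mathrm{id}\otimes\delta)$, where $\delta$ is the dual coaction on $C_0(G)\rtimes G=\mathcal K(L^2G)$.

The coaction $\delta$ fixes $C_0(G)$. By strict continuity and Kaplansky density, it fixes $L^\infty(G)$, which is diffuse. Apply Lemma 2.1 with $\mathcal M=L^\infty(G)$. Each $u(z)$ is $\delta$-fixed, so the resulting isomorphism is a conjugacy of the duals. By (2.1), the two coefficient algebras are not isomorphic.

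*(b)* Let $G$ be noncompact. Give $D_k\otimes C^*(G)$ the maximal coaction dual to the trivial action on $D_k$. Its dual action is $(D_k\otimes\mathcal K(L^2G),\mathrm{id}\otimes\operatorname{Ad}\rho)$, where $\rho$ is the right regular representation.

The coefficients of the left regular representation $\lambda$ vanish at infinity, so $\lambda$ has no nonzero finite-dimensional subrepresentation. Thus Lemma 2.1 applies to $\mathcal M=\lambda(G)''=\rho(G)'$ and gives a conjugacy of the dual actions. Since $C^*(G)$ has a character, (2.1) applies again. ∎

## 3. Fixed multipliers and linking systems

Write $C=A\rtimes G$ and regard $M(A)$ as a subalgebra of $M(C)$. Let $V_s$ be the canonical unitaries, and put $V(g)=\int g(s)V_s\,ds$ for $g\in C_c(G)$. The elements $aV(g)$ span a dense subspace of $C$, as do the elements $V(g)a$. Put
$$\mathcal N(A)=\{x\in M(C):\hat\alpha(x)=x\otimes1\}.$$
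This C\*-algebra contains $M(A)$, and its unit ball is strictly closed in $M(C)$.

We use **Landstad duality** in the form [KOQ0, Theorem 2.2]. Let $\delta$ be a maximal coaction on a C\*-algebra $C$, and let $V:G\to M(C)$ be a strictly continuous unitary representation with $\delta(V_s)=V_s\otimes s$. The *Landstad algebra* consists of those $m\in M(C)$ such that

- $\delta(m)=m\otimes1$;
- $mV(g),\,V(g)m\in C$ for all $g\in C_c(G)$;
- $s\mapsto V_smV_s^*$ is norm continuous.

Then $(C,\delta)$ is the dual of the action $\operatorname{Ad}V$ on this algebra. Dual coactions are maximal, and the Landstad algebra of $(A\rtimes G,\hat\alpha,V)$ is $A$.

**Lemma 3.1.** *Let $(y_i)$ be a bounded net in $M(A)$, and let $U$ be a compact neighbourhood of the identity. Then $y_ic\to0$ for all $c\in C$ if and only if $E_U(a^*y_i^*y_ia)\to0$ for all $a\in A$. Both conditions hold if $y_i\in A$ and $E_U(y_i^*y_i)\to0$.*

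*Proof.* The support of $g\in C_c(G)$ is covered by finitely many sets $Ut$. The integral $\int_{Ut}\alpha_s^{-1}(z)\,ds$ is a fixed scalar multiple of $\alpha_t^{-1}(E_U(z))$. Hence
$$\Big\|\int|g(s)|\,\alpha_s^{-1}(z)\,ds\Big\|\le c_g\|E_U(z)\|\qquad(z\in A_+).\tag{3.1}$$
In any representation of $C$, Cauchy–Schwarz gives
$$\|yV(g)\xi\|^2\le\|g\|_1\int|g(s)|\,\|yV_s\xi\|^2\,ds.$$
Since $V_s^*y^*yV_s=\alpha_s^{-1}(y^*y)$, we obtain
$$\|yV(g)\|^2\le c_g\|g\|_1\,\|E_U(y^*y)\|\qquad(y\in A).\tag{3.2}$$

For the other direction, choose nonnegative $g_U,k\in C_c(G)$ with $\|k\|_2=1$ and $g_U*k\ge|U|^{-1/2}$ on $U$. In the regular representation induced from a faithful representation $\pi$ of $A$,
$$\|yV(g_U)(k\otimes\eta)\|^2=\int|g_U*k(s)|^2\,\|\pi(\alpha_s^{-1}(y))\eta\|^2\,ds .$$
Therefore
$$\|E_U(y^*y)\|\le\|yV(g_U)\|^2\qquad(y\in A).\tag{3.3}$$
The equivalence follows by applying (3.2) and (3.3) to $y_ia$. The last assertion follows from (3.2), using the elements $V(g)a$. ∎

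**Lemma 3.2.** *Every $x\in\mathcal N(A)$ is the strict limit in $M(C)$ of a net in $M(A)$ bounded by $\|x\|$.*

*Proof.* For a probability density $f\in C_c(G)$, form the strict integral $x_f=\int f(s)V_sxV_s^*\,ds$. Then $x_f\in\mathcal N(A)$ and $\|x_f\|\le\|x\|$. Also $x_f\to x$ strictly as the support of $f$ shrinks to the identity. The map $s\mapsto V_sx_fV_s^*$ is norm continuous, because translation is continuous in $L^1(G)$.

Let $a\in A$. The element $x_fa$ is fixed by $\hat\alpha$, has a norm continuous orbit, and satisfies $x_faV(g)\in C$. By a partition of unity,
$$V(g)x_f=\int g(s)\,(V_sx_fV_s^*)\,V_s\,ds$$
is a norm limit of finite sums $\sum m_jV(g_j)$ with $m_j\in M(C)$ and $g_j\in C_c(G)$. So $V(g)x_fa\in C$ as well. By Landstad duality, $x_fa\in A$. The same argument for $x^*$ gives $ax_f\in A$. Thus $x_f\in M(A)$. ∎

A *linking system* for $(A,\alpha)$ and $(B,\beta)$ is an action $(L,\sigma)$, together with complementary full invariant projections $p,q\in M(L)$ and equivariant identifications $pLp=A$ and $qLq=B$. This is the same thing as a Morita equivalence between the actions. The corners of $L\rtimes G$ cut by $p$ and $q$ are the duals of $\alpha$ and $\beta$; see [Co] and [KOQ0, §2.4]. Corresponding traces on $A$ and $B$ are the restrictions of a single trace on $L$.

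**Proposition 3.3.**

(a) *If $L$ is a linking system and $v\in\mathcal N(L)$ satisfies $v^*v=p$ and $vv^*=q$, then $\operatorname{Ad}v$ is a conjugacy of the duals. Every conjugacy arises in this way. If $G$ is second countable and $A$ is separable, such an $L$ is separable.*

(b) *The actions are outer conjugate if and only if some linking system admits such a $v$ in $M(L)$.*

*Proof.* (a) The first assertion is immediate. For the second we use Connes' $2\times2$ matrix trick. Identify both duals with $(C,\delta)$ through the given conjugacy, and let $V$ and $W$ be the two canonical representations of $G$. The coaction $\mathrm{id}\otimes\delta$ on $M_2(C)$ is a dual coaction, hence maximal. Let $(L,\sigma)$ be its Landstad system for $s\mapsto\operatorname{diag}(V_s,W_s)$, so that $L\rtimes G=M_2(C)$.

The projections $p=e_{11}$ and $q=e_{22}$ are fixed by the coaction and commute with this representation. Landstad's conditions then show that they are invariant multipliers of $L$, with $pLp=A$ and $qLq=B$.

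Let $J$ be the ideal of $L$ generated by $p$. The surjection $M_2(C)\to(L/J)\rtimes G$ kills the full projection $p$, so $J=L$. Likewise $q$ is full. Now take $v=e_{21}$.

Finally, suppose that $G$ is second countable and $A$ is separable. Then $L\rtimes G\cong M_2(A\rtimes G)$ is separable. By (3.3) and the Schwarz inequality $\|E_U(y)\|^2\le\|E_U(y^*y)\|$, each space $E_U(L)$ is separable. Their union over a countable base of neighbourhoods is dense in $L$.

(b) If $v\in M(L)$, then $u_s=v^*\sigma_s(v)$ is an $\alpha$-cocycle, and $\operatorname{Ad}v$ conjugates $\operatorname{Ad}u\circ\alpha$ to $\beta$. Conversely, if $\beta=\operatorname{Ad}u\circ\alpha$, take $L=M_2(A)$, $\sigma=\operatorname{Ad}\operatorname{diag}(1,u)\circ(\alpha\otimes\mathrm{id})$ and $v=e_{21}$. ∎

We will construct such elements $v$ by polar decomposition.

**Lemma 3.4.** *Let $L$ be a linking system, and let $R$ be either $L$ or $L\rtimes G$. Suppose $x\in L$ satisfies $\overline{x^*R}=pR$ and $\overline{xR}=qR$. If $R=L$, the actions are outer conjugate. If $R=L\rtimes G$, their duals are conjugate.*

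*Proof.* Consider the contractions $v_n=x(x^*x+\frac1n)^{-1/2}\in L$. They vanish on $(1-p)R$, and $v_nx^*\to|x^*|$ in norm. Hence $v_nr$ converges for every $r\in R$. By symmetry, so does $v_n^*r$.

Let $v\in M(R)$ be the strict limit. Since $v_n^*v_nx^*\to x^*$, we have $v^*v=p$. Similarly $vv^*=q$. When $R=L\rtimes G$, the limit lies in $\mathcal N(L)$. Apply Proposition 3.3. ∎

## 4. Uniqueness of the generalized fixed-point algebra

We use the following elementary fact:
$$\text{if }0\le z_n\le a\text{ in }A\text{ and }b^*z_nb\to0\text{ for all }b\in A,\text{ then }z_n\to0.\tag{4.1}$$
It follows from $\|z_n^{1/2}(1-b)\|\le\|a^{1/2}(1-b)\|$, by taking $b$ in an approximate unit.

**Lemma 4.1.** *Tameness is invariant under Morita equivalence.*

*Proof.* It suffices to show that a linking system $L$ is tame if and only if $A=pLp$ is. The "only if" direction is trivial.

Suppose that $A$ is tame, and let $0\le z_n\le a$ in $L$ with $E(z_n)\to0$. Lemma 3.1, applied to $z_n^{1/2}$, gives $E(b^*z_nb)\to0$ for all $b\in L$. For $b\in Lp$ we have $b^*z_nb\le b^*ab$ in $A$, so $z_n^{1/2}b\to0$. Since $LpL$ spans a dense subspace, this holds for all $b\in L$. Apply (4.1). ∎

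**Lemma 4.2.** *Suppose that $\sup_{0\le z\le a}\|\alpha_s(z)-z\|\to0$ as $s\to1$, for each $a\in A_+$. Then $\alpha$ is tame. This hypothesis holds in each of the following cases:*

- *$\alpha$ is norm continuous;*
- *$\alpha$ is implemented by a strictly continuous unitary representation in $M(A)$;*
- *$G$ is second countable, $A$ is separable, and $G_{\rm inn}$ is open.*

*Proof.* Given $a$ and $\varepsilon>0$, choose $U'$ so small that $\|E_{U'}(z)-z\|\le\varepsilon$ for $0\le z\le a$. By (3.1), $\|z\|\le c\|E(z)\|+\varepsilon$ for these $z$, with $c$ independent of $z$. So $\alpha$ is tame.

The first case is clear. For the others, note that for a unitary $u\in M(A)$ and $0\le z\le a$,
$$\|uzu^*-z\|\le2\|(u-1)z\|\le2\|a\|^{1/2}\,\|(u-1)a^{1/2}\|.$$
This settles the second case.

In the third case, the group $\{(s,u)\in G_{\rm inn}\times U(M(A)):\alpha_s=\operatorname{Ad}u\}$ is Polish, where $U(M(A))$ carries the strict topology. Its projection onto $G_{\rm inn}$ is open, by the open mapping theorem for Polish groups. So for $s$ near $1$, the automorphism $\alpha_s$ is implemented by a unitary strictly close to $1$, and the same estimate applies. ∎

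### Proof of Theorem B

**(1)⇒(2).** Let $x\in\mathcal N(A)$, and let $(x_i)$ be a net as in Lemma 3.2. For $a\in A$, put
$$z_{ij}=a^*(x_i-x_j)^*(x_i-x_j)a\le4\|x\|^2a^*a.$$
Lemma 3.1 gives $E(z_{ij})\to0$, so tameness gives $z_{ij}\to0$. The same holds for the adjoints. Thus $(x_i)$ converges strictly in $M(A)$, and its limit must be $x$.

**(1)⇒(3).** By Lemma 4.1, it suffices to show that $\alpha$ itself is strongly rigid. Write a conjugacy as $\operatorname{Ad}v$ with $v\in\mathcal N(L)$, using Proposition 3.3. The system $L$ is tame, so $v\in M(L)$ and $vAv^*=B$. No countability has been used so far.

**(3)⇒(4)** and **(3)⇒(5)** are trivial.

**(2)⇒(1).** Give $U(M(A))$ its strict topology, and give $U(\mathcal N(A))$ the strict topology of $M(C)$. Both groups are Polish. By (2), the inclusion is a continuous bijective homomorphism, hence a homeomorphism.

Let $0\le z_n\le a$ with $E(z_n)\to0$, where we may assume $\|a\|\le1$. By Lemma 3.1, $e^{iz_n}\to1$ strictly in $M(C)$, and therefore strictly in $M(A)$. Since $t\le2|e^{it}-1|$ on $[0,1]$, we get $z_nb\to0$ for all $b\in A$. Apply (4.1).

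**(5)⇒(2), when $A$ has no characters.** Let $h=h^*\in\mathcal N(A)$. Each $\operatorname{Ad}e^{ith}$ is a self-conjugacy of the dual, so it preserves $A$. Differentiating and using linearity gives $[h,a]\in A$ for all $h\in\mathcal N(A)$ and $a\in A$. Hence, for $a,b\in A$,
$$h[b,a]=[hb,a]-[h,a]b\in A .$$
The set $J=\{a\in A:\mathcal N(A)a\subset A\}$ is thus a closed two-sided ideal containing all commutators. So $A/J$ is commutative and has no characters, which forces $J=A$. Taking adjoints, we conclude that $\mathcal N(A)\subset M(A)$.

**(4)⇒(1).** Apply (5)⇒(2)⇒(1) to $M_2(A)$, which has no characters, and use Lemma 4.1.

**Simple algebras.** If $A=\mathbb C$, all the conditions hold. Otherwise $A$ has no characters. Lemma 4.2 gives (6)⇒(1). If (6) fails, Proposition 5.1 below provides $d\in A_+$ with $d^n\le d$, $\|d^n\|=1$ and $E(d^n)\to0$, so (1) fails.

For unital $A$, Lemma 4.2 with $a=1$ shows that (6) implies norm continuity. The same lemma shows that norm continuity implies (1). ∎

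**Example 4.3.** Let $\mathbb T$ act on $M_n$ by $\operatorname{Ad}\operatorname{diag}(1,z,\dots,z^{n-1})$, and hence on $A=M_2\big((\bigoplus_nM_n)^\sim\big)$. The quotients $M_2(M_n)$ separate the points of $A$ and carry unitary, hence strongly rigid, actions.

The projection $z_n\in M_n$ with all entries $1/n$ has $\|E_{\mathbb T}(z_n)\|=1/n$. So the action on $A$ is not tame, and by Theorem B it is not strongly Pedersen rigid. This answers [KOQ1, Question 4.13].

## 5. Pure states invisible to the crossed product

From now on $G$ is second countable. We use two standard facts.

**Kishimoto's lemma** ([K1, Lemma 1.1]; see also [OP, Theorem 6.6]). If $\theta$ is an outer automorphism of a separable simple C\*-algebra and $D$ is a nonzero hereditary subalgebra, then
$$\inf\{\|y\theta(y)\|:y\in D_+,\ \|y\|=1\}=0.$$

**Supports of pure states** ([Pe, §3.13]). The support $e$ of a pure state $\varphi$ is a minimal projection of $A^{**}$. If $A$ is separable, a strictly positive element of the hereditary subalgebra $A_\varphi$ has range projection $1-e$.

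**Proposition 5.1.** *Let $A$ be separable and simple, and suppose that $G_{\rm inn}$ is not open. Every nonzero hereditary subalgebra $D\subset A$ contains a positive element $d$ of norm one such that the spectral projection $1_{\{1\}}(d)$ is minimal in $A^{**}$ and $\|E(d^n)\|\to0$.*

*Proof.* **Step 1: a pure state.** Choose $g_n\to1$ in $G$ with every $\alpha_{g_n}$ outer. Put $D_0=D$. Inductively, use Kishimoto's lemma to choose a positive $y_n\in D_{n-1}$ of norm one with $\|y_n\alpha_{g_n}(y_n)\|<1/8$. Put $x_n=\min(2y_n,1)$, and let $D_n$ be the hereditary subalgebra generated by $(y_n-\frac12)_+$. Then
$$x_nx_{n+1}=x_{n+1},\qquad\|x_n\alpha_{g_n}(x_n)\|<\tfrac12 .$$

The sets $\{\omega:\omega(x_n)=1\}$ are decreasing nonempty compact faces of the quasi-state space. An extreme point of their intersection is a pure state $\varphi$. Its support $e$ satisfies $ex_n=e$, so
$$\|e\,\alpha_{g_n}(e)\|<\tfrac12\quad\text{for all }n.\tag{5.1}$$

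Let $h$ be a strictly positive contraction in $A_\varphi$, and put $d=x_1(1-h)x_1\in D$. Then $\varphi(d)=1$. Any state $\omega$ with $\omega(d)=1$ has $\omega(x_1^2)=1$, hence $\omega(h)=0$, hence $\omega=\varphi$. Therefore $1_{\{1\}}(d)=e$, and $d^n\downarrow e$.

**Step 2: almost every translate of $e$ vanishes in a given irreducible representation.** Let $\pi$ be an irreducible representation on $H$, which is separable. Extend $\pi$ normally to $A^{**}$ and put $e_s=\pi(\alpha_s^{-1}(e))$. This is a projection of rank at most one.

For a unit vector $\eta$, the set
$$S_\eta=\{s\in G:\|e_s\eta\|^2>3/4\}$$
is Borel, because $s\mapsto\|e_s\eta\|^2$ is a decreasing limit of continuous functions. If $s,t\in S_\eta$, the lines $e_sH$ and $e_tH$ each make an angle less than $30^\circ$ with $\mathbb C\eta$. Hence
$$\tfrac12<\|e_se_t\|\le\|e\,\alpha_{st^{-1}}(e)\|.$$
By (5.1), $S_\eta S_\eta^{-1}$ contains no $g_n$, so it is not a neighbourhood of the identity. By the Steinhaus–Weil theorem, $S_\eta$ is Haar null. Countably many sets $S_\eta$ cover $\{s:e_s\ne0\}$. So $e_s=0$ for almost every $s$.

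**Step 3: uniformity.** The function $F(\omega)=\lim_n\omega(E(d^n))$ is nonnegative, affine and upper semicontinuous on the quasi-state space. By Step 2 and dominated convergence, it vanishes at all pure states. It also vanishes at $0$. Bauer's maximum principle gives $F=0$, and Dini's theorem gives $\|E(d^n)\|\to0$. ∎

## 6. Classification of duals

Theorem C(a) follows from Theorem B and Pedersen's theorem. The necessity in Theorem C(b) follows from Proposition 3.3 and the next lemma, which holds for arbitrary algebras.

**Lemma 6.1.** *Let $L$ be a linking system, and let $v\in\mathcal N(L)$ satisfy $v^*v=p$ and $vv^*=q$. Then $\|\tau|_A\|=\|\tau|_B\|$ for every trace $\tau$ on $L$, invariant or not.*

*Proof.* The set $S=\{y\in L_+:\tau(y)\le\|\tau|_A\|\}$ is closed and convex. By Lemma 3.2, there are contractions $x_i\in qM(L)p$ converging strictly to $v$ in $M(L\rtimes G)$.

Let $b\in B$ be a positive contraction, and put $y_i=b^{1/2}x_ix_i^*b^{1/2}$. Since $x_i^*bx_i$ is a positive contraction in $A$,
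$$\tau(\sigma_s(y_i))=\tau(\sigma_s(x_i^*bx_i))\le\|\tau|_A\|\qquad(s\in G).$$
Hence $E_U(y_i)\in S$ for every $U$.

Now $(q-x_ix_i^*)^{1/2}\to0$ strictly in $M(L\rtimes G)$, so Lemma 3.1 gives $E_U(b-y_i)\to0$. Thus $E_U(b)\in S$. Shrinking $U$ gives $b\in S$. Therefore $\|\tau|_B\|\le\|\tau|_A\|$, and the reverse inequality follows by symmetry. ∎

Write $d_\tau(a)=\lim_n\tau(a^{1/n})$. Strict comparison means that, for nonzero positive $a,b$ in the stabilization, $d_\tau(a)<d_\tau(b)$ for all traces $\tau$ implies that $a$ is Cuntz subequivalent to $b$. Regularity is invariant under stable isomorphism, and hence under Morita equivalence of separable algebras. We use it through the following known fact.

**Lemma 6.2.** *Let $L$ be regular and $a,b\in L_+$. Suppose that $0$ is an accumulation point of both spectra, and that $d_\tau(a)=d_\tau(b)$ for all traces $\tau$. Then there is $x\in L$ with $\overline{x^*L}=\overline{aL}$ and $\overline{xL}=\overline{bL}$.*

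*Proof.* It suffices to find a unitary of Hilbert modules $T:\overline{aL}\to\overline{bL}$, since we can then take $x=T(a^{1/2})$.

Suppose that $L$ is purely infinite. The algebra $\overline{aLa}$ is nonunital, hence stable by Zhang's dichotomy [R2, Proposition 4.1.3]. So $\overline{aL}$ is isomorphic to a countably infinite direct sum of copies of itself. Being full and countably generated, it is then isomorphic to $\ell^2(L)$ [La, Proposition 7.4]. The same holds for $\overline{bL}$.

In the other case, traces are faithful and $d_\tau((a-\varepsilon)_+)$ is finite. The spectral hypothesis therefore gives
$$d_\tau((a-\varepsilon)_+)<d_\tau(a)=d_\tau(b)\qquad(\varepsilon>0).$$
By strict comparison and symmetry, $a$ and $b$ are Cuntz equivalent. In stable rank one this implies $\overline{aL}\cong\overline{bL}$ [CEI, Theorem 3]. ∎

### Proof of sufficiency in Theorem C(b)

Let $L$ be a linking system that preserves trace norms. It is separable, simple and regular. Put $R=L\rtimes G$. We claim that there is $a\in A_+$ such that

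1. $0$ is an accumulation point of the spectrum of $a$;
2. $d_\tau(a)=\|\tau|_A\|$ for every trace $\tau$ on $L$;
3. $\overline{aR}=pR$.

If $A$ is nonunital, any strictly positive element works. Suppose that $A$ is unital, with unit $p$. Take $d\in A$ from Proposition 5.1, and put $e=1_{\{1\}}(d)$ and $a=p-d$.

If $1$ were isolated in the spectrum of $d$, then $d^n\to e$ in norm. We would have $0\ne e\in A_+$ and $E(e)=0$, which is impossible. This proves (1).

The algebra $A$ has outer automorphisms, so it is not a matrix algebra, and its irreducible representations are infinite-dimensional. Thus $e$ belongs to an infinite family of equivalent orthogonal projections in $A^{**}$. The normal extension of the bounded trace $\tau|_A$ therefore vanishes on $e$. Since $a$ has range projection $p-e$, this proves (2).

Finally, $p-d^n\in aA$, and Lemma 3.1 gives $d^nr\to0$ for all $r\in R$. This proves (3).

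By Theorem B and Lemma 4.1, $G_{\rm inn}(\beta)$ is not open either. So there is $b\in B_+$ with the corresponding three properties. Since $L$ preserves trace norms, $d_\tau(a)=d_\tau(b)$ for all $\tau$. Lemma 6.2 gives $x\in L$ with
$$\overline{x^*R}=\overline{aR}=pR,\qquad\overline{xR}=\overline{bR}=qR.$$
By Lemma 3.4, the duals are conjugate. ∎

### Consequences

**Corollary 6.3.** *Every nondiscrete second countable $G$ has an action $\alpha$ on $\mathcal O_\infty$ such that the actions $\alpha\otimes\mathrm{id}$ on the pairwise nonisomorphic algebras $M_n(\mathcal O_\infty)$, $n\ge1$, and $\mathcal O_\infty\otimes\mathcal K$ all have conjugate duals.*

*Proof.* Generate $\mathcal O_\infty$ by isometries $S_\xi$, for unit vectors $\xi\in L^2(G)$, and put $\alpha_s(S_\xi)=S_{\lambda_s\xi}$. For $s\neq1$ there is a unit vector with $\lambda_s\xi\perp\xi$, so $\|\alpha_s-\mathrm{id}\|\ge\sqrt2$. By Theorem B, $G_{\rm inn}$ is not open. There are no traces, so Theorem C(b) applies. The matrix algebras are distinguished by the class of the unit in $K_0=\mathbb Z$. ∎

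**Corollary 6.4.** *There are two circle actions on $\mathcal O_5$ that have conjugate duals but are not outer conjugate.*

*Proof.* Let $\gamma$ be the gauge action on $A=\mathcal O_5$, and let $\beta=\gamma\otimes\mathrm{id}$ on $B=M_3(\mathcal O_5)$. Since $3$ is a unit in $K_0(\mathcal O_5)=\mathbb Z/4$, we have $B\cong\mathcal O_5$ [R2, Theorem 8.4.1]. The gauge action is not norm continuous, so the duals are conjugate by Theorems B and C.

Suppose the actions are outer conjugate. By Proposition 3.3(b), there is a linking system $L$ in which $p\sim q$. Let $r=e_{11}\in B$. Both $pLp$ and $rLr$ are full invariant corners conjugate to $(\mathcal O_5,\gamma)$. They give two order isomorphisms from
$$K_0^{\mathbb T}(\mathcal O_5)\cong K_0(\mathcal O_5^\gamma)=\mathbb Z[1/5]$$
onto $K_0^{\mathbb T}(L)$, sending $1$ to $[p]$ and to $[r]$ respectively.

Every order automorphism of $\mathbb Z[1/5]$ is multiplication by a power of $5$. Hence $5^i[r]=5^j[p]$ for some $i,j\ge0$. Forgetting the action gives $[r]=[p]$ in $K_0(L)\cong\mathbb Z/4$. But $3[r]=[q]=[p]$, so $2[p]=0$. This is impossible, because $[p]$ is a generator. ∎

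**Corollary 6.5.** *Let $A$ be regular, and suppose that $(A,\alpha)$ and $(B,\beta)$ have conjugate duals. Then the actions are outer conjugate in each of the following cases:*

(i) *$A$ and $B$ are both nonunital;*

(ii) *$A$ and $B$ are both unital, $A$ is stably finite, and traces separate the elements of $K_0(A)$.*

*In particular, every action on a stably projectionless regular algebra is Pedersen rigid.*

*Proof.* Proposition 3.3 and Lemma 6.1 give a separable linking system $L$ that preserves trace norms. In case (i), apply Lemma 6.2 to strictly positive elements of $A$ and $B$, and then Lemma 3.4 with $R=L$. In case (ii), $[p]=[q]$ in $K_0(L)$. Stable rank one gives $p\sim q$ in $L$, and Proposition 3.3(b) applies. If $A$ is stably projectionless, we are always in case (i). ∎

## 7. Proof of Theorem D

### Part (a)

By Theorem B, $G_{\rm inn}$ is not open, so $A$ is not a matrix algebra. Put $B=A_\varphi$. The support of $\varphi$ is not in $A$, since otherwise the simple unital algebra $A$ would have a one-dimensional corner. Hence $B$ is nonzero and nonunital.

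Let $h\in B$ be a strictly positive contraction. Put $f_n=\chi_n(h)$, where $\chi_n:[0,1]\to[0,1]$ is continuous, equal to $1$ on $[0,2^{-n-1}]$, and equal to $0$ on $[2^{-n},1]$. Then
$$f_nf_{n+1}=f_{n+1},\qquad\varphi(f_n)=1,\qquad\|bf_n\|\to0\quad(b\in B).$$

We move $\varphi$ by successive unitaries, a technique familiar from [KOS]. Starting from $u_0=1$ and $n_0=0$, we construct unitaries $u_k\in A$ and integers $n_0<n_1<\cdots$ such that
$$u_{k+1}(1-f_{n_k})=u_k(1-f_{n_k}),\qquad\|E(u_kf_{n_k}u_k^*)\|\le2^{-k}.\tag{7.1}$$

Let $(\pi,H,\xi)$ be the GNS triple of $\varphi$. Given $u_k$ and $n_k$, let $D$ be the hereditary subalgebra generated by $f_{n_k+1}$. Apply Proposition 5.1 to $u_kDu_k^*$ to get an element $d$. For large $m$, the element $c=\min(2d^m,1)$ satisfies $\|E(c)\|<2^{-k-2}$. Since $\pi$ is faithful, there is a unit vector $\eta$ with $\pi(c)\eta=\eta$.

The vectors $\xi$ and $\pi(u_k^*)\eta$ both lie in $\overline{\pi(D)H}$, on which $D$ acts irreducibly. By Kadison transitivity, there is $t=t^*\in D$ with $\pi(e^{it})\xi=\pi(u_k^*)\eta$. Put $u_{k+1}=u_ke^{it}$. The first condition in (7.1) holds because $t(1-f_{n_k})=0$.

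The positive contraction $c'=u_{k+1}^*cu_{k+1}$ satisfies $\varphi(c')=1$, so $1-c'\in B$. Hence $\|f_n-c'f_nc'\|\to0$. Also $c'f_nc'\le c'$. Therefore
$$\limsup_n\|E(u_{k+1}f_nu_{k+1}^*)\|\le\|E(c)\|<2^{-k-2},$$
and we can choose $n_{k+1}$. This completes the induction.

For $l\ge k$ we have $u_l(1-f_{n_k})=u_k(1-f_{n_k})$, and so
$$\|(u_l-u_k)h\|\le2\|f_{n_k}h\|\le2^{1-n_k}.$$
Thus $y=\lim_ku_kh$ exists in $A$, and $y^*y=h^2$. Write $1-f_{n_k}=hr_k$ with $r_k\in C^*(h)$. Then $yr_k=u_k(1-f_{n_k})$. Setting $z_k=u_kf_{n_k}u_k^*$, we obtain
$$1-z_k\in yA,\qquad\|E(z_k)\|\to0.\tag{7.2}$$

Let $L$ be the hereditary subalgebra of $M_2(A)$ generated by $A\oplus B$. Since $\varphi$ is invariant, $L$ is invariant, and it is a linking system for $\alpha$ and $\alpha|_B$. Put $R=L\rtimes G$ and $x=y^*\otimes e_{21}\in qLp$.

The element $xx^*=h^2\otimes e_{22}$ is strictly positive in $qLq$, so $\overline{xR}=qR$. On the other side, $x^*x=yy^*\otimes e_{11}$, so by (7.2) the right ideal $\overline{x^*L}$ contains $p-z_k\otimes e_{11}$. By Lemma 3.1, these elements converge strictly to $p$ in $M(R)$. Hence $\overline{x^*R}=pR$. By Lemma 3.4, the duals are conjugate.

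### Part (b)

Inner actions are strongly Pedersen rigid by Theorem B. By Sakai's theorem that derivations of simple unital C\*-algebras are inner, a norm continuous action of $\mathbb R$ or $\mathbb T$ on $A$ is inner. For $\mathbb T$, one adds a scalar to the generator to make the implementing group periodic.

So suppose that $\alpha$ is not norm continuous. In each case we find an action on a nonunital algebra with a conjugate dual.

**Circle actions.** Every action of $\mathbb T$ on a separable simple C\*-algebra has an invariant pure state, by a theorem of Kishimoto [K2, §2]. Apply (a).

**Approximately inner flows.** Such a flow has a ground state [PS]. Ground states are invariant and form a closed face of the state space [BR, §5.3.3]. So there is an invariant pure state, and (a) applies.

**Flows on algebras of real rank zero.** There are nonzero projections $1=r_0>r_1>\cdots$ with $\|E(r_{n+1})\|\le\frac12\|E(r_n)\|$. Indeed, given $r_n$, take $d\in r_nAr_n$ from Proposition 5.1. Let $r_{n+1}$ be a nonzero projection in the hereditary subalgebra generated by $(d^m-\frac12)_+$. Then $r_{n+1}\le2d^m$, so a large $m$ works.

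Put $p_n=r_{n-1}-r_n$. Every projection is fixed by some cocycle perturbation of $\alpha$. To see this, conjugate it by a unitary to a nearby projection $p'$ in the domain of the generator $\partial$. The inner perturbation $\partial-\operatorname{ad}[\partial(p'),p']$ annihilates $p'$. So we may choose cocycles $u^{(n)}$ such that $\operatorname{Ad}u^{(n)}\circ\alpha$ fixes $p_n$.

The Hilbert module $Y=\bigoplus_{n\ge1}p_nA$ carries the compatible action $(y_n)\mapsto(u^{(n)}_t\alpha_t(y_n))$. It gives a linking system $L$ for $\alpha$ and a flow on the nonunital algebra $B=\mathcal K(Y)$, with $qLp=Y$. Put $R=L\rtimes\mathbb R$ and $x=(2^{-n}p_n)_n\in Y$.

Since $\overline{xA}=Y$, we have $\overline{xR}=qR$. Since $1-r_n\in x^*xA$ and $E(r_n)\to0$, Lemma 3.1 gives $\overline{x^*R}=pR$. By Lemma 3.4, the duals are conjugate. ∎
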